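\documentclass[prl,aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Structured Multifold Weyl Points with the Maximal Number of Gapless Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An overtilted Weyl point can grow into a bouquet of two gapless spheres labeled by three invariants. We determine the bouquets that can grow from an $n$-fold linear node with the same chiral mirror symmetry. Their cones can follow any symmetric real algebraic curve of degree $n$ that avoids the mirror, and we find all invariants that can accompany each curve. The number of spheres is at most $(n-2)^2+3+(-1)^{n/2}$, that is, $2,8,18,40,\dots$ for $n=2,4,6,8,\dots$. We prove that this bound is attained for every even $n$, and that every allowed curve arises from a point node by a purely scalar tilt. A cubic spin-$3/2$ fermion gives an explicit bouquet of eight spheres. The same cones occur in Bogoliubov--de Gennes Hamiltonians of multicomponent Fulde-Ferrell superfluids.
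\end{abstract}

\maketitle

The zero-energy set of a Weyl fermion need not be a point. Xu, Zhang, and Zhang~\cite{XZZ} showed that a strong tilt turns a twofold node into a bouquet of two gapless spheres, and they found such structured Weyl points in Fulde-Ferrell (FF) superfluids. Their bouquet carries a zeroth Chern number $C_0$, a winding number $C_1$, and a first Chern number $C_2$, each of magnitude one. Soluyanov \emph{et al.}~\cite{Soluyanov} found the overtilted cone in solids and showed that a twofold linear node has no further generic type. Other contacts between pockets are known for nonlinear dispersions~\cite{Li} and for triple points~\cite{Chang}, and gapless surfaces with several charges are known in superconductors~\cite{ABT,BS}. Linear crossings of $n>2$ bands occur in many crystals~\cite{Bradlyn}, and the topology of the degeneracy itself has been characterized~\cite{Iliasov}. To our knowledge, their possible zero-energy structures have not been determined. The obvious example, an overtilted isotropic spin-$(n-1)/2$ node, has at most $n$ cones.

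In this Letter we solve this problem in the symmetry class of Ref.~\cite{XZZ}. (i) We give a solvable fourfold node with eight spheres. (ii) For every even $n$ we classify the cones and their invariants, show that a scalar tilt produces every allowed set of cones, and find the exact maximal number of spheres, which grows as $n^2$. (iii) We embed the tilted nodes in FF Hamiltonians, where the pair momentum supplies the tilt.

Our tools come from real algebraic geometry. Vinnikov~\cite{Vinnikov} classified the Hermitian linear matrices whose determinant is a given plane curve. We use Dixon's construction of such matrices~\cite{Dixon} in the Hermitian form of Plaumann and Vinzant~\cite{PV}, which has been made equivariant for hyperbolic curves~\cite{LP,SV}. Studying a symmetric curve through its quotient is also standard (see Ref.~\cite{Brugalle} and the work of Fiedler and Trille described there). What we add is control of the chiral invariants and a choice of input to Dixon's construction that makes the node a tilted point node.

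\emph{Toy model with eight spheres.}--- Write $\bm k=(x,y,z)$ and $k=|\bm k|$. With two sets of Pauli matrices and $\alpha,\gamma>0$, let
\begin{align}
H&=H_0-\frac{\alpha y}{1+\gamma k^2},\nonumber\\
H_0&=x\sigma_xT_1+y\sigma_yT_2+z\sigma_zT_3,\label{toy}
\end{align}
where $T_j=u+t_j$ and $t_j=\tau_x\cos\frac{2\pi j}{3}+\tau_y\sin\frac{2\pi j}{3}$. This $H_0$ is the spin-$3/2$ node with cubic anisotropy~\cite{Bradlyn,IsobeFu}. Squaring gives
\begin{align*}
H_0^2={}&(1+u^2)k^2+2u(x^2t_1+y^2t_2+z^2t_3)\\
&-\sqrt3\,\tau_z(yz\sigma_x+zx\sigma_y+xy\sigma_z).
\end{align*}
The last two terms anticommute, and $\tr H_0=\tr H_0^3=0$. The energies of $H_0$ are therefore $\pm E_+$ and $\pm E_-$, with
\begin{equation}
E_\pm^2=(1+u^2)k^2\pm\sqrt{4u^2k^4+3(1-4u^2)W}
\end{equation}
and $W=x^2y^2+y^2z^2+z^2x^2\le k^4/3$.

Take $u=1/8$ and $\sqrt3/8<\alpha<3/8$. Then $E_-=k/8$ along the eight body diagonals. On the planes $x=0$ and $z=0$ we have $W\le k^4/4$, so $E_-\ge3k/8$. Hence the region $\alpha|y|>E_-$ contains the diagonals, and its closure avoids both planes. Since $E_+\ge k$, it is the region where
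\[
[\alpha^2y^2-(1+u^2)k^2]^2-4u^2k^4-3(1-4u^2)W<0 .
\]
Divided by $y^4$, the left side is quadratic in $X_1=x^2/y^2$ and $X_2=z^2/y^2$. Its leading part, $(1-u^2)^2(X_1+X_2)^2-3(1-4u^2)X_1X_2$, is positive definite. The region is thus the inside of an ellipse in the quadrant $X_{1,2}>0$, which corresponds to eight disjoint discs of directions $\hat{\bm k}$. Over each disc, $H$ has a zero mode at
\[
\gamma k^2=\alpha|\hat k_y|/E_-(\hat{\bm k})-1 .
\]
This radius vanishes on the rim of the disc, so we obtain eight spheres that meet only at $\bm k=0$.

Inside the spheres $C_0=\operatorname{sgn}y$. On the plane $y=0$, $H$ anticommutes with $\sigma_y$. Its off-diagonal block has determinant proportional to $(u^2-1)(z^2-x^2)\pm i(1+2u^2)xz$, so $|C_1|=2$. Finally, $E_-\ge uk$ for $0<u\le1/2$, so $H_0$ deforms without closing its gap to $u=1/2$. There the matrices $-\sigma_jT_j$ generate spin $3/2$, which gives $|C_2|=3+1=4$.

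\emph{General structured nodes.}--- Let $n=2m$ and $\rho(x,y,z)=(x,-y,z)$. We consider smooth $n\times n$ Hermitian matrices with $H(0)=0$ and the chiral mirror symmetry of Ref.~\cite{XZZ},
\begin{equation}
\Pi H(\bm k)\Pi=-H(\rho\bm k),\qquad \Pi=\mathrm{diag}(1_m,-1_m).\label{sym}
\end{equation}
The linear part of $H$ has the block form
\begin{equation}
L(\bm k)=\begin{pmatrix}yA&B(x,z)\\ B(x,z)^\dagger&yD\end{pmatrix}.
\end{equation}
We call a linear node \emph{featureless} if it is invertible on the unit sphere $\mathcal S$. We call $H$ a \emph{structured node} if the following hold on some ball around the origin:
\begin{itemize}
\item Zero is a regular value of $\det L$ on $\mathcal S$, and of $\det H$ away from the origin.
\item The zero set of $\det H$ lies in the interior of the ball and is a bouquet of $N\ge1$ topological spheres joined at the origin.
\end{itemize}
The first condition excludes critical tilts and intersecting sheets.

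On the mirror plane, $\det H$ is $\pm|\det B|^2$, where $B$ now denotes the off-diagonal block of $H$. Since $\det H$ is also even in $y$, any zero on this plane is a critical point. So the origin is the only zero there, and likewise $\det L$ has no zero on the equator $y=0$ of $\mathcal S$. Up to sign, $\det L$ is therefore an \emph{admissible} form. By this we mean a real homogeneous polynomial $F$ of degree $n$, even in $y$ and positive on the equator, whose zero set $\Gamma\subset\mathcal S$ is nonempty and regular.

The set $\Gamma$ is a union of disjoint circles. The implicit function theorem, applied to $\det H(r\hat{\bm k})/r^n$, shows that the zero set near the origin is a deformed cone over $\Gamma$. Each sphere contributes one cone, so $N$ is the number of circles.

The invariants are those of Ref.~\cite{XZZ}. On each region of $\mathcal S\setminus\Gamma$, $C_0$ is half the number of negative minus positive eigenvalues of $L$. The integer $C_1$ is the winding number of $\det B$ around the equator. The integer $C_2$ is the Chern number of the negative-energy bands on a surface enclosing the bouquet.

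In the existence statements below, $F$ may first be perturbed by an arbitrarily small amount. This moves the circles slightly without changing their arrangement.

\textbf{Theorem 1.} \emph{Let $F$ be admissible. A structured node with $\det L\propto F$ and integer invariants $(C_0,C_1,C_2)$ exists if and only if}

\emph{(a) $C_0$ changes by one across each circle and is odd under both $\rho$ and $\bm k\to-\bm k$;}

\emph{(b) $|C_1|\le m$ and $C_1\equiv C_2\equiv m \pmod 2$.}

\textbf{Theorem 2.} \emph{Let $F$ be admissible, $|C_1|\le m$, and $C_1\equiv m\pmod2$. There are a featureless linear node $H_0$ obeying Eq.~(\ref{sym}) and a smooth real function $f$, odd in $y$ and equal to $y$ near the origin, such that}
\begin{equation}
H(\bm k)=H_0(\bm k)-f(\bm k)\,1_n\label{tilt}
\end{equation}
\emph{is a structured node with $\det L\propto F$ and winding number $C_1$. Its bands $m$ and $m+1$ touch only at the origin, and $C_2$ is the charge of $H_0$.}

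\textbf{Theorem 3.} \emph{Every structured $n$-fold node has}
\begin{equation}
N\le N_{\max}=(n-2)^2+3+(-1)^{n/2}.\label{Nmax}
\end{equation}
\emph{For every even $n$ and every allowed $C_1$, equality holds for a node of the form (\ref{tilt}). If $4$ divides $n$, the value $N=N_{\max}-2$ never occurs.}

Thus the bouquet of Ref.~\cite{XZZ} is the extremal case $n=2$, and Eq.~(\ref{toy}) is extremal for $n=4$. Since $N$ is even, a fourfold node can have only two, four, or eight spheres. The first two arrangements of cones are those of the tilted isotropic spin-$3/2$ node. We now prove the theorems.

\emph{Linear nodes with prescribed cones.}--- Forms of degree $n$ that are even in $y$ have no common zero. By Bertini's theorem we may therefore perturb $F$ so that the curve $\mathcal C=\{F=0\}\subset\mathbb{CP}^2$ is smooth. Smoothness and evenness imply that $F(0,1,0)\neq0$ and that $F(x,0,z)$ has $n$ simple roots. These roots are not real.

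Write $F=P(t,x,z)$ with $t=y^2$. The quotient $\mathcal C'=\mathcal C/\rho$ is the smooth curve $P=0$. Its real points form the compact set
\[
K=\{(t,\theta):P(t,\cos\theta,\sin\theta)=0\}
\]
on the cylinder $\mathbb R\times(\mathbb R/\pi\mathbb Z)$. This set avoids $t=0$. The upper hemisphere of $\mathcal S$, without its pole, doubly covers the half $t>0$, and the circles of $\Gamma$ in it cover that part of $K$. The part with $t<0$ is invisible at real momenta.

\textbf{Lemma 1.} \emph{Let $R_0$ be a real form, even in $y$, of degree $2d\ge n-2$, with no zero on $K$. Let $C_1$ be as in Theorem 2. There are a real even form $R$ arbitrarily close to $R_0$, a real $c\ne0$, and a linear Hermitian $L$ obeying Eq.~(\ref{sym}) with winding number $C_1$, such that $\det L=F/c$. For $y>0$, the eigenvalue of $L$ that vanishes on $\Gamma$ has the sign of $FR$ near $\Gamma$. If $2d=n-2$, we can also arrange $(\adj L)_{nn}=yR/c$.}

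\emph{Proof.} Let $\mathcal A_j$ be the complex forms of degree $j$ modulo $F$. The monomials of degree less than $n$ in $y$ are a basis. So for $j\ge n-2$, the parts of $\mathcal A_j$ even and odd in $y$ have dimensions
\begin{equation}
m(j-m+2)\quad\text{and}\quad m(j-m+1).\label{dims}
\end{equation}
We use Noether's theorem~\cite{Fulton}: if a curve $Q=0$ meets $\mathcal C$ transversally, any form vanishing at all the intersection points is divisible by $Q$ modulo $F$. Put $e=d+m-1$.

\emph{Step 1: choice of points.} Pick one point from each conjugate pair in $\mathcal C\cap\{y=0\}$, and call these $p_1,\dots,p_m$. A general real $R$ near $R_0$ has $2dm$ simple zeros on $\mathcal C'$. None of them is real or lies on $y=0$. Pick one from each conjugate pair. Let $Z\subset\mathcal C$ consist of the $2dm$ preimages of the picked points, together with the $p_i$. Then $yR=0$ meets $\mathcal C$ transversally in the disjoint union $Z\cup\bar Z$. We claim that $R$ can be chosen so that
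\begin{equation}
\text{no nonzero element of $\mathcal A_e$ vanishes on $Z$.}\label{gen}
\end{equation}

This is clear for $d=0$, so let $d\ge1$. As $Z$ is invariant under $\rho$, we can treat the two parities separately. By Eq.~(\ref{dims}), the even elements of $\mathcal A_e$ vanishing at the $p_i$ form a space of dimension $dm$, and so do the odd elements. Hence (\ref{gen}) holds whenever the $dm$ picked points lie outside a proper algebraic subset of $(\mathcal C')^{dm}$.

The even forms of degree $2d$ map $\mathcal C'$ birationally onto a nondegenerate curve in $\mathbb{CP}^r$, where $r=m(2d-m+2)-1\ge\max(dm,2)$. The general position theorem~\cite{ACGH} states that any $r$ points of a general hyperplane section of such a curve are linearly independent. So the values of a variation $\delta R$ at the picked points are arbitrary, and the local holomorphic map from $R$ to these points is a submersion. Condition (\ref{gen}) can then fail only on a proper analytic subset of the complex forms near $R$. Such a subset contains no open set of real forms, which proves the claim.

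By (\ref{gen}) and a dimension count, the points of $Z$ impose independent conditions on each parity of $\mathcal A_e$. Multiplying by a linear form in $x,z$ that does not vanish on $Z$ shows the same for $\mathcal A_{e+1}$. By Eq.~(\ref{dims}), the elements of $\mathcal A_{e+1}$ vanishing on $Z$ therefore have a basis of $m$ even forms $s_1,\dots,s_m$ and $m$ odd forms $s_{m+1},\dots,s_n$. If $2d=n-2$, we take $s_n=yR$.

\emph{Step 2: the matrix.} Let a bar conjugate the coefficients of a form. The product $s_a\bar s_b$ vanishes on $Z\cup\bar Z$, so
\begin{equation}
s_a\bar s_b=yR\,G_{ab}\pmod F\label{G}
\end{equation}
for a unique form $G_{ab}$ of degree $n-1$. Uniqueness makes $G$ Hermitian and gives $\Pi G(\bm k)\Pi=-G(\rho\bm k)$. If $s_n=yR$, then $G_{nn}=yR$.

We show that $\det G\not\equiv0$. Take a real line that meets $\mathcal C$ in $n$ distinct points $q_i\notin Z\cup\bar Z$. A combination of the $s_a$ vanishing at every $q_i$ is divisible by the equation of the line. The quotient lies in $\mathcal A_e$ and vanishes on $Z$, so it is zero. Thus the matrix $[s_a(q_i)]$ is invertible, and by conjugation so is $[\bar s_b(q_i)]$. On the line, interpolation with the Lagrange forms $\lambda_i$ of degree $n-1$ gives
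\[
G_{ab}=\sum_i s_a(q_i)\,\frac{\lambda_i}{(yR)(q_i)}\,\bar s_b(q_i).
\]
Its determinant is a nonzero multiple of $\prod_i\lambda_i$.

By Eq.~(\ref{G}), $G$ has rank at most one on $\mathcal C$. Its $j\times j$ minors are therefore divisible by $F^{j-1}$~\cite{PV}. Comparing degrees, $\det G=cF^{n-1}$ with $c$ real and nonzero, and $L=FG^{-1}$ is linear in $\bm k$. It is Hermitian and obeys Eq.~(\ref{sym}), with $\det L=F/c$ and $\adj L=G/c$.

\emph{Step 3: the invariants.} Since $\mathcal C$ is smooth, $\adj L$ vanishes nowhere on it. Near $\Gamma$, the trace of $L^{-1}=G/F$ is dominated by the single small eigenvalue of $L$. On $\Gamma$ we have $\tr G=\sum_a|s_a|^2/(yR)\neq0$. This gives the sign rule.

At $p_i$ the diagonal blocks of $G$ vanish by parity. The upper right block also vanishes. Indeed, for $a\le m<b$ the form $\bar s_b$ is divisible by $y$, so $RG_{ab}=s_a(\bar s_b/y)$ on $\mathcal C$, and $s_a(p_i)=0$. The lower left block $G_{-+}(p_i)$ is then nonzero. The identity $LG=F$ gives $B(p_i)G_{-+}(p_i)=0$, so the $p_i$ are the $m$ roots of $\det B$. Each linear factor of $\det B$ winds by $\pm1$, and replacing $p_i$ by $\bar p_i$ reverses that sign. A suitable choice of the $p_i$ thus gives any allowed $C_1$. $\square$

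\emph{Closing the cones.}--- Higher-order terms must cap each cone separately. We treat the radius $r=k$ as a deformation parameter and remove the circles one at a time, always taking an innermost one. The basic move is the following.

\textbf{Lemma 2.} \emph{Let $g$ be a smooth function on a disc whose zero set is a single regular circle in the interior. There is a smooth deformation $g_r$, fixed near the boundary and constant for $r$ near its endpoints, that ends at a function without zeros. Its total zero set is a regular disc bounded by the initial circle.}

\emph{Proof.} Choose a coordinate $w$ in which the circle is $|w|=1$, and suppose $g<0$ inside it. Interpolate linearly to a function with the same signs and boundary behavior that equals $|w|^2-1$ for $|w|\le1$. This leaves the zero set fixed and regular. Then add $s(r)\chi(w)$. Here $\chi\ge0$ has compact support and equals one on $|w|\le1$, while $s$ increases from $0$ to $2$ with $s'>0$ at $s=1$. The zero set $|w|^2=1-s(r)$ closes up. $\square$

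\emph{Proof of Theorem 1.} Condition (a) follows from regularity, Eq.~(\ref{sym}), and $L(-\bm k)=-L(\bm k)$. The conditions on $C_1$ follow by factoring $\det B$ into $m$ linear forms. Now take an enclosing sphere centered at the origin. Its equator has winding number $C_1$, so the negative bands have Berry phase $\pi C_1$ modulo $2\pi$ along it. The symmetry exchanges positive and negative bands, whose total curvatures are opposite, and it reverses orientation. Both hemispheres therefore carry the same flux, $\pi C_2$. Stokes' theorem gives $C_2\equiv C_1\pmod2$.

Conversely, assume (a) and (b). Give each circle in $y>0$ the sign $\eta$ for which $C_0$ is larger on the side $\eta F<0$. By (a), the rotation $(x,y,z)\to(-x,y,-z)$ preserves these signs, so they descend to $K\cap\{t>0\}$. Put $\eta=1$ on the rest of $K$. By the Weierstrass theorem, some polynomial in $t$, $\cos2\theta$, and $\sin2\theta$ has the sign $\eta$ on $K$. Homogenizing it with powers of $x^2+z^2$ gives a form $R_0$. Lemma 1 then provides $L$ with the required $C_0$ and $C_1$.

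We deform $h=L|_{\mathcal S}$ on the upper hemisphere. Let $U$ be the disc bounded by an innermost circle. Replacing $h$ by $-h$ if necessary, assume that the crossing eigenvalue is negative inside. The negative eigenspaces on $U$ form a bundle $\mathcal N$ of some rank $j$, which extends slightly beyond $U$. Near $\partial U$ it contains the eigenline $\Lambda$ of the crossing eigenvalue. Since $\mathbb{CP}^{j-1}$ is simply connected, $\Lambda$ extends over $U$ as a line subbundle of $\mathcal N$.

Let $p$ be the projector on $\Lambda$, and interpolate linearly from $h$ to $php+(1-p)h(1-p)$. Nothing changes near $\partial U$. No zero mode appears inside, because negative definite matrices on $\mathcal N$ form a convex set. Now $\Lambda$ is an eigenline throughout $U$, and we apply Lemma 2 to its eigenvalue.

Repeating this for all circles gives a family $h_r$ that equals $L$ for small $r$ and near the equator, and is invertible for $r\ge1$. Set $H(\bm k)=k\,h_k(\hat{\bm k})$ for $y\ge0$, and extend it by Eq.~(\ref{sym}). Each circle sweeps out a disc whose boundary collapses to the origin, so $H$ is a structured node.

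It remains to adjust $C_2$. The last circle removed has $j=m+1\ge2$. There the extension of $\Lambda$ can be changed by any element of $\pi_2(\mathbb{CP}^{m})=\mathbb Z$. This changes the flux of $\Lambda$, and hence the final flux of the negative bands through the upper hemisphere, by any multiple of $2\pi$. The lower hemisphere follows by symmetry. Thus $C_2$ can be shifted by any even integer. $\square$

\emph{Proof of Theorem 2.} The idea is to undo all the cones at once by a perturbation of rank one. Apply Lemma 1 to
\[
R_0=\beta_1\,[\,y^2+\beta_2(x^2+z^2)\,]^{m-1}.
\]
Take $\beta_2>0$ so large that $K$ lies in $t>-\beta_2$. Since $F>0$ on the equator, we can then take $\beta_1>0$ so large that $F+y^2R_0>0$ on $\mathcal S$. The nearby form $R$ also satisfies $R>0$ and $F+y^2R>0$ on $\mathcal S$. If $v$ is the last basis vector, then for all $s$
\begin{equation}
\det(L+s\,y\,vv^\dagger)=(F+s\,y^2R)/c .\label{rank1}
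\end{equation}
At $s=1$ the matrix is invertible on all of $\mathcal S$, and so has $m$ negative eigenvalues.

Choose a closed cap $\Omega=\{y\ge y_0>0\}\subset\mathcal S$ containing all circles of the upper hemisphere in its interior. For large $s_*$, Eq.~(\ref{rank1}) at $s=-s_*$ has the opposite sign throughout $\Omega$. A negative perturbation of rank one changes the sign of at most one eigenvalue. Hence $L-s_*y\,vv^\dagger$ has exactly $m+1$ negative eigenvalues on $\Omega$.

Both statements persist when $vv^\dagger$ is replaced by the positive definite matrix $M=vv^\dagger+\delta 1_n$ with small $\delta>0$. This matrix commutes with $\Pi$. Define
\begin{equation}
H_0=M^{-1/2}(L+yM)M^{-1/2}.
\end{equation}
Then $H_0$ is featureless and obeys Eq.~(\ref{sym}). The tilted node $H_0-y=M^{-1/2}LM^{-1/2}$ has determinant proportional to $F$ and winding number $C_1$.

Let $\epsilon_1\le\dots\le\epsilon_n$ be the eigenvalues of $H_0$ on $\mathcal S$, with $\epsilon_{n+1}=\infty$. The eigenvalue counts above give
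\[
\epsilon_m<0<\epsilon_{m+1}<(1+s_*)\,y<\epsilon_{m+2}\quad\text{on }\Omega .
\]
So $g=\epsilon_{m+1}-y$ is smooth on $\Omega$. It vanishes exactly on $\Gamma$ and is positive on $\partial\Omega$. Repeated use of Lemma 2 gives a family $g_r$ that is positive for $r\ge1$ and whose zero set has one disc for each circle.

Both $0$ and $g$ lie in the interval $I=(\epsilon_{m+1}-\epsilon_{m+2},\,\epsilon_{m+1}-\epsilon_m)$. Multiply $g_r$ by a smooth function with values in $(0,1]$ that is small wherever $g_r\ne g$, and equals one for small $r$ and near $\partial\Omega$. This keeps the zero set and ensures $g_r\in I$. Now put
\[
f(\bm k)=k\,[\epsilon_{m+1}(\hat{\bm k})-g_k(\hat{\bm k})]\quad\text{for }\hat{\bm k}\in\Omega,
\]
and $f=y$ elsewhere in $y\ge0$. Extend $f$ to be odd in $y$. For $y>0$ only band $m+1$ of $H_0-f$ reaches zero energy, and it does so on the required spheres. A scalar term changes neither eigenvectors nor level spacings, which proves the remaining claims. $\square$

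\emph{Counting the spheres.}--- We turn to Theorem 3. A small perturbation of $F$ preserves $N$, so we may assume that $\mathcal C$ is smooth. The double cover $\mathcal C\to\mathcal C'$ has $n$ branch points. The Riemann--Hurwitz formula $n(n-3)=2(2g'-2)+n$ shows that $\mathcal C'$ has genus $g'=(m-1)^2$. By the Harnack--Klein inequality~\cite{Harnack}, $K$ has at most $g'+1$ components.

Let $a$ and $b$ count the contractible and noncontractible components of $K$ in $t>0$. Let $a'$ count all components in $t<0$. A contractible component lifts to two circles in each hemisphere, and a noncontractible one lifts to one. Thus $N=2(2a+b)$, or equivalently
\begin{equation}
2(g'+1)-\tfrac N2=2(g'+1-a-b-a')+b+2a'.\label{deficit}
\end{equation}
The right side is nonnegative, so $N\le4g'+4$.

A generic line $\theta=\text{const}$ meets $K$ in the real roots of a polynomial of degree $m$ in $t$. The total number of noncontractible components therefore has the parity of $m$. For odd $m$ this gives $b+a'\ge1$, so $N\le4g'+2$. For even $m$, the right side of Eq.~(\ref{deficit}) cannot equal one, since that would require $b=1$ and $a'=0$. Because $4g'=(n-2)^2$, this proves Eq.~(\ref{Nmax}) and the exclusion of $N_{\max}-2$.

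For equality, we use the Harnack curve~\cite{IV,Mikhalkin}
\[
P_0=\sum_{i+2j\le n}(-1)^{ij}\varepsilon^{\nu(i,j)}\,t^jx^iz^{n-i-2j}.
\]
Here the convex function $\nu$ induces a primitive triangulation of the triangle with vertices $(0,0)$, $(n,0)$, and $(0,m)$. For small $\varepsilon>0$, Viro's patchworking theorem says that the real curve is smooth and isotopic to the piecewise linear curve separating lattice points of opposite sign in the four reflected copies of this triangle. In one copy, each interior lattice point has the sign opposite to all its neighbors. The $(m-1)^2$ interior points thus give $g'$ contractible ovals that miss $t=0$. There is one more component, which meets $t=0$. By the parity rule, it is contractible exactly when $m$ is even.

Now shift the whole curve into $t>0$ by setting
\[
F=\pm P_0\big(y^2-\beta(x^2+z^2),\,x,\,z\big)
\]
with $\beta$ large. For the appropriate sign, $F$ is admissible and has $N_{\max}$ circles. Theorem 2 completes the proof. $\square$

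\emph{Realization in FF superfluids.}--- The scalar tilt of Theorem 2 is the Doppler shift of a moving condensate. Consider two species of mass $m_0$, each with $n$ internal states, paired with amplitude $\Delta>0$ and total momentum $Q\hat y$. With Zeeman fields and linear spin-orbit couplings chosen separately for the two species, the Bogoliubov--de Gennes Hamiltonian can take the form
\begin{align}
H_{\rm BdG}={}&\Big[\frac{\hbar^2k^2}{2m_0}-\bar\mu+V_1(\bm k)\Big]\tau_z+\Delta\tau_x\nonumber\\
&+h_Z\Sigma+V_0(\bm k)+\frac{\hbar^2Q\,y}{2m_0}.\label{BdG}
\end{align}
Here $\bm\tau$ acts on Nambu space, and constant terms generated by $Q$ are absorbed in $\bar\mu$ and the Zeeman fields. The matrix $\Sigma$ has off-diagonal blocks $1_m$ and vanishing diagonal blocks, so it anticommutes with $\Pi$.

Given $H_0$ from Theorem 2 or Eq.~(\ref{toy}), write $H_0=H_e+H_o$, where the two parts commute and anticommute with $\Sigma$. Choose
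\[
h_Z=\sqrt{\bar\mu^2+\Delta^2},\quad V_0=H_e,\quad V_1=\frac{ih_Z}{\Delta}\Sigma H_o .
\]
Then Eq.~(\ref{BdG}) has the symmetry (\ref{sym}) with $\Pi$ replaced by $\Pi\tau_y$.

Let $\chi_\pm$ be the eigenvectors of $-\bar\mu\tau_z+\Delta\tau_x$ with eigenvalues $\pm h_Z$, normalized so that $\chi_-^\dagger\tau_z\chi_+=\Delta/h_Z$. At $\bm k=0$, the states with $\Sigma=\pm1$ and Nambu spinor $\chi_\mp$ form an $n$-fold zero level. All other levels are at $\pm2h_Z$. Eliminating them by a Schur complement leaves
\[
e^{i\pi\Sigma/4}H_0\,e^{-i\pi\Sigma/4}+\frac{\hbar^2Q}{2m_0}\,y+O(k^2).
\]
This is the desired node, with tilt $\alpha=-\hbar^2Q/2m_0$. Regular cones survive the $O(k^2)$ terms, so up to $N_{\max}$ sheets of the Bogoliubov Fermi surface meet at $\bm k=0$.

This realization is local and treats $\Delta$ and $Q$ as given parameters. We have not solved the gap equation. We also have not determined whether, in Eq.~(\ref{BdG}), the sheets close separately or join at larger momenta, as they do in the connected bouquets of Ref.~\cite{XZZ}.

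\emph{Nodes without the mirror symmetry.}--- If Eq.~(\ref{sym}) is dropped and $n$ remains even, $C_1$ is no longer defined, and the exact maximum becomes
\[
N_{\max}=(n-1)(n-2)+2 .
\]
The upper bound is Harnack's, since each oval in $\mathbb{RP}^2$ gives two cones. Hilbert's curves~\cite{Hilbert} attain it and lie in an affine plane, which we take to be $y\ne0$.

To realize them, run Steps 1 and 2 of Lemma 1 on $\mathcal C$ itself with $R_0=\beta_1k^{n-2}$, without separating parities. We now pick $2m(m-1)$ zeros of $R$. This is $m$ fewer than $\dim\mathcal A_{n-2}=m(2m-1)$, so the general position argument applies, and together with the $p_i$ these points satisfy (\ref{gen}). Equation~(\ref{rank1}) follows as before. The proof of Theorem 2 then goes through with $f(-\bm k)=-f(\bm k)$, so this maximum is also reached by a scalar tilt.

\emph{Experimental observation.}--- Momentum-resolved photoemission~\cite{Stewart} can count the cones. On a slice at small fixed $y>0$, the zero-energy spectral weight near the node lies on $N/2$ closed contours, which shrink linearly as $y\to0$. For Eq.~(\ref{toy}) these are four separate contours around $(x,z)=(\pm y,\pm y)$. They are readily distinguished from the one or two concentric contours of an isotropic spin-$3/2$ node.

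In summary, the two-sphere bouquet is the first member of a family whose cones are exactly the admissible real curves of degree $n$. We found all invariants compatible with each curve, showed that each curve is produced by a scalar tilt of a point node, and obtained the exact maximal number of spheres with and without the mirror symmetry. Listing the curves of a given degree is a symmetric case of Hilbert's sixteenth problem. We leave open which values of $C_2$ accompany a given curve when the tilt is required to be scalar.

\end{document}
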